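\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\fraki}{\mathfrak{i}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osc}{\mathcal{O}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\Iso}{\mathrm{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\g}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof of the extrinsic homogeneity\\ of irreducible parallel submanifolds}
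\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a Riemannian symmetric space of compact or non-compact type. T.~Jentsch proved that a complete, intrinsically irreducible parallel submanifold of $N$ of dimension at least three is extrinsically homogeneous if and only if it lies in no flat of $N$, and that its tangent holonomy bundle is then extrinsically homogeneous as well. We give a short, self-contained proof. One computation with the mean curvature vector and the Jacobi identity replaces both the classification of parallel submanifolds of Euclidean space and the theory of the extrinsic holonomy Lie algebra. The proof also covers dimension two.
\end{abstract}

\section{Introduction}
Let $f:M\to N$ be an isometric immersion of a connected Riemannian manifold into a symmetric space. We write $\bot f$ for its normal bundle, $h$ for its second fundamental form and $S$ for its shape operator. The Levi Civita connection of $M$ and the normal connection together define the connection $\nabla:=\nabla^M\oplus\nabla^\bot$ on $f^*TN=TM\oplus\bot f$. The formulas of Gau{\ss} and Weingarten then read
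\begin{equation}\label{eq:GW}
\nabla^N_x=\nabla_x+\bh(x)\;,\qquad\text{where}\quad \bh(x)(y+\xi):=h(x,y)-S_\xi x
\end{equation}
for tangent vectors $x,y$ and normal vectors $\xi$. Each $\bh(x)$ is skew-symmetric.

\begin{definition}
The immersion $f$ is \emph{parallel} if $\nabla h=0$.
\end{definition}

By a \emph{homogeneous submanifold} we mean an orbit of a connected Lie subgroup of the isometry group $\Iso(N)$. It need not be embedded, but it is always \emph{quasi-regular}: a smooth map into $N$ with values in the orbit is smooth as a map into the orbit \cite[\S 5]{KMS}. All manifolds and Lie groups are second countable.

Complete parallel submanifolds of Euclidean space are homogeneous, by the work of Ferus~\cite{Fe} and Str\"ubing~\cite{St}. The relation between parallelity and homogeneity was studied further by Eschenburg~\cite{E}. In symmetric spaces of higher rank, even a parallel curve can fail to be homogeneous \cite[Example~1.9]{J2}. Jentsch~\cite{J2} determined exactly when homogeneity holds for irreducible submanifolds of dimension at least three. Our purpose is to give a simpler proof of his theorem.

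\subsection{The main result}
\begin{definition}[\cite{J2}]\label{de:hol}
A quasi-regular submanifold $M'\subset N$ has \emph{extrinsically homogeneous holonomy bundle} if there are a point $o\in M'$ and a Lie subgroup $G\subset\Iso(N)$ preserving $M'$ with the following property. For each curve $c:[0,1]\to M'$ starting at $o$, there is $g\in G$ such that $g(o)=c(1)$ and $T_og|_{T_oM'}$ is the parallel displacement of $M'$ along $c$.
\end{definition}

A \emph{flat} of $N$ is a connected totally geodesic submanifold with vanishing curvature.

\begin{theorem}[Main Result]\label{th:main}
Let $N$ be a symmetric space of compact or non-compact type, $M$ a simply connected irreducible symmetric space with $\dim(M)\geq 2$, and $f:M\to N$ a parallel isometric immersion. The following are equivalent:
\begin{enumerate}
\item No flat of $N$ contains $f(M)$.
\item $f(M)$ is a homogeneous submanifold.
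\item $f(M)$ is a submanifold whose holonomy bundle is extrinsically homogeneous.
\end{enumerate}
In this case the submanifold $f(M)$ is parallel, and $f:M\to f(M)$ is a Riemannian covering.
\end{theorem}

For $\dim(M)\geq 3$ this is \cite[Theorem~1.5]{J2}. It was extended in~\cite{J3} to products whose factors all have dimension at least three. For surfaces, homogeneity was obtained in~\cite{J4} by classification when $N$ is a real 2-Grassmannian or its dual; for general $N$ this case appears to be new.

The proof in~\cite{J2} starts from Tsukada's result~\cite{Ts} that the totally geodesic submanifold tangent to $M$ is either flat or locally irreducible. The first case is treated with Ferus' classification and the structure of symmetric R-spaces. The second uses the extrinsic holonomy Lie algebra of~\cite{J1} and a bound on the dimension of the odd part of its centralizer; this bound is the source of the hypothesis $\dim(M)\geq3$. The transitive group is then obtained from an extrinsic Nomizu construction.

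None of these tools is needed here. We do keep two ideas from~\cite{J2}. One is that homogeneity follows once each $\bh(x)$ is induced, on the second osculating space, by the isotropy algebra of $N$. The other is to write $\bh(x)$ as such an operator plus a remainder $C_x$ lying in a centralizer. The new step is the equation
\[
Q\,C_x\,y=-\lambda\, C_x\,y\qquad(y\in T_pM)\;,
\]
where $Q=-\sum_iR^N(\,\cdot\,,e_i)e_i$ for an orthonormal basis $(e_i)$ of $T_pM$. The operator $Q$ is semidefinite and equals $\lambda\,\Id$ on $T_pM$. If $\lambda\neq0$, the remainder therefore vanishes. If $\lambda=0$, the same equation leads to a flat containing $f(M)$. Its derivation is modelled on the Casimir operator proof of Whitehead's first lemma, and the mean curvature vector enters through a trace, as in Simons' formula~\cite{Si}.

\paragraph{Plan of the article.}
Sections~\ref{se:basic} and~\ref{se:homogeneity} give short proofs of the known results on parallel immersions that we need. Section~\ref{se:irreducible} contains the new argument and the proof of Theorem~\ref{th:main}. The textbook facts on symmetric spaces used without proof are listed as (S1)--(S4) in the appendix.

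\section{Basic properties of parallel immersions into symmetric spaces}\label{se:basic}
From now on $f:M\to N$ is as in Theorem~\ref{th:main}. The values of $h$ span the first normal bundle $\bot^1f$. This bundle and the second osculating bundle $\osc f:=TM\oplus\bot^1f$ are $\nabla$-parallel. Fix $p\in M$ and put
\[
o:=f(p)\;,\qquad W:=T_pM\;,\qquad U:=\bot^1_pf\;,\qquad V:=W\oplus U\;.
\]
For $x\in W$, the operator $\bh(x)$ maps $W$ into $U$ and $U$ into $W$. Endomorphisms of $V$ with this property will be called \emph{odd}.

Let $\fraki(N)=\frakk\oplus\frakp$ be the Cartan decomposition at $o$ of the Lie algebra of $\Iso(N)$, and identify $\frakp$ with $T_oN$. By (S1) we have $R^N(u,v)w=-[[u,v],w]$, and the metric of $\frakp$ extends to an invariant form $\g{\cdot}{\cdot}$ on $\fraki(N)$ which is \emph{definite on} $\frakk$. Brackets of subspaces denote linear spans. If $A\in\frakk$ satisfies $[A,V]\subset V$, we write $A_V:=\ad(A)|_V\in\so(V)$.

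The next proposition is known; see~\cite{J1} and \cite[Section~2.1]{J4}.

\begin{proposition}\label{p:basic}
\begin{enumerate}
\item For tangent vectors $y,z$ of $M$, the operator $R^N(y,z)$ preserves $TM$ and $\bot^1f$. The tensor $(y,z,v)\mapsto R^N(y,z)v$ on $TM\times TM\times\osc f$ is $\nabla$-parallel.
\item For $x,y,z\in W$, the element $D_x(y,z):=[h(x,y),z]+[y,h(x,z)]$ of $\frakk$ preserves $V$, and
\begin{equation}\label{eq:D}
D_x(y,z)_V=\big[\bh(x)|_V,[y,z]_V\big]\;.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For (a): Since $\nabla\bh=0$, Equation~\eqref{eq:GW} gives the equations of Gau{\ss}, Codazzi and Ricci in the form
\begin{equation}\label{eq:GCR}
R^N(y,z)=R^\nabla(y,z)+[\bh(y),\bh(z)]\;.
\end{equation}
On $TM$ we have $R^\nabla=R^M$, and $\nabla h=0$ implies
\[
R^\nabla(y,z)\,h(u,w)=h(R^M(y,z)u,w)+h(u,R^M(y,z)w)\;.
\]
Thus both terms on the right of~\eqref{eq:GCR} preserve $TM$ and $\bot^1f$, and on $\osc f$ they are expressed through the parallel tensors $R^M$ and $h$.

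For (b): Extend $y,z$ and $v\in V$ to $\nabla$-parallel fields along a curve with initial velocity $x$. By (a), the field $R^N(y,z)v$ is $\nabla$-parallel too. Applying $\nabla^N_x$ and using $\nabla^NR^N=0$, we get
\[
\bh(x)R^N(y,z)v=R^N(h(x,y),z)v+R^N(y,h(x,z))v+R^N(y,z)\bh(x)v\;.
\]
This is the assertion.
\end{proof}

\subsection{Determination by the 2-jet}
For $x\in W$, let $\gamma_x$ be the geodesic of $M$ with initial velocity $x$, and let $P_t:V\to T_{f(\gamma_x(t))}N$ be the $\nabla$-parallel displacement along it. By~\eqref{eq:GW} and $\nabla\bh=0$, the pair $(c(t),F_t)=(f(\gamma_x(t)),P_t)$ solves
\begin{equation}\label{eq:ODE}
\dot c(t)=F_t\,x\;,\quad\frac{\nabla^N}{dt}F_t\,v=F_t\,\bh(x)v\;,\quad c(0)=o\;,\quad F_0\,v=v\qquad(v\in V)\;.
\end{equation}
This is an initial value problem for a first order ordinary differential equation on the manifold $\Hom(V,TN)$, so its solution is unique. We obtain Str\"ubing's uniqueness theorem~\cite{St} and a special case of Dombrowski's reduction of the codimension~\cite{D}.

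\begin{lemma}\label{le:jet}
\begin{enumerate}
\item Two parallel isometric immersions $M\to N$ coincide if they have the same value, differential and second fundamental form at $p$.
\item If $[V,V]=0$, then $f(M)$ lies in the flat $\exp^N(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $M$ lies on some $\gamma_x$, and~\eqref{eq:ODE} involves only the data named in (a). This proves (a).

For (b): By (S3), $\exp^N:V\to N$ is a totally geodesic isometric immersion of the Euclidean space $V$. In that space,~\eqref{eq:ODE} is solved by $F_t=e^{t\bh(x)}|_V$ and $c(t)=\int_0^tF_s\,x\,ds$. The image of this solution solves~\eqref{eq:ODE} in $N$. Hence $f\circ\gamma_x$ stays in $\exp^N(V)$.
\end{proof}

\section{Conditions for extrinsic homogeneity}\label{se:homogeneity}
The following sufficient condition is part of \cite[Theorem~3.6]{J2}; compare also~\cite{E}. We read it off from~\eqref{eq:ODE}.

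\begin{proposition}\label{p:sufficient}
Suppose that for each $x\in W$ there is $X\in\frakk$ with $[X,v]=\bh(x)v$ for all $v\in V$. Then $f(M)$ is a parallel submanifold with extrinsically homogeneous holonomy bundle, and $f:M\to f(M)$ is a Riemannian covering.
\end{proposition}

\begin{proof}
Given $x$ and $X$, put $g_t:=\exp(t(X+x))\in\Iso(N)$, and let $\tau_t$ be the one-parameter group of transvections of $M$ along $\gamma_x$. By (S2), the pair $(g_t(o),T_og_t|_V)$ solves~\eqref{eq:ODE}. Hence
\[
g_t(o)=f(\tau_t(p))\qquad\text{and}\qquad T_og_t|_V=P_t\;.
\]
Moreover, $T_p\tau_t=P_t|_W$ and $P_t\,h(y,z)=h(P_ty,P_tz)$. Thus the parallel immersions $g_t\circ f$ and $f\circ\tau_t$ have the same value, differential and second fundamental form at $p$. They are equal by Lemma~\ref{le:jet}~(a).

Let $L$ be the identity component of the closed subgroup
\[
\{\,(\tau,g)\in\Iso(M)\times\Iso(N)\mid f\circ\tau=g\circ f\,\}\;,
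\]
and let $G$ be its image in $\Iso(N)$. Since $L$ contains all the pairs $(\tau_t,g_t)$, it projects onto $\Iso(M)^0$ by (S4). Therefore $f(M)=G\,o$, and $f:M\to G\,o$ is the canonical fibration $L/L_p\to L/L_o$, where $L_p\subset L_o$ are the stabilizers. As $f$ is an isometric immersion, this fibration is a Riemannian covering. In particular $f(M)$ is parallel.

Finally, lift a curve $c$ in $f(M)$ starting at $o$ to a curve $\tilde c$ starting at $p$. By (S4) there is $(\tau,g)\in L$ such that $T_p\tau$ is the parallel displacement along $\tilde c$. Then $g$ has the property required for $c$ in Definition~\ref{de:hol}.
\end{proof}

The converse direction of Theorem~\ref{th:main} rests on the next fact (cf.\ \cite[Section~4.3]{J2}).

\begin{proposition}\label{p:necessary}
If $f(M)$ is a homogeneous submanifold, then it lies in no flat.
\end{proposition}

\begin{proof}
Let $f(M)=G\,o$. By quasi-regularity, $f:M\to G\,o$ is a smooth surjective immersion. By Sard's theorem the dimensions agree, so this map is a local isometry.

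Suppose that $f(M)$ lies in a flat. By (S3) it then lies in a totally geodesic orbit $\exp^N(\fraka)$ with $[\fraka,\fraka]=0$. Hence $V\subset\fraka$ and $[V,V]=0$. Given $x\in W$, choose $X\in\frakk$ such that $X+x$ belongs to the Lie algebra of $G$. The corresponding Killing field is tangent to $G\,o$. By (S2), $h(x,y)$ is therefore the normal component of $[X,y]$ for every $y\in W$. Thus
\[
\|h(x,y)\|^2=\g{[X,y]}{h(x,y)}=\g{X}{[y,h(x,y)]}=0\;.
\]
Now~\eqref{eq:GCR} gives $R^M=0$ at $p$, contrary to (S4).
\end{proof}

\section{The 2-jet of an irreducible parallel submanifold}\label{se:irreducible}
In this section we prove the following alternative.

\begin{theorem}\label{th:alternative}
Either $[V,V]=0$, or for each $x\in W$ there is $X\in\frakk$ with $[X,v]=\bh(x)v$ for all $v\in V$.
\end{theorem}

Choose an orthonormal basis $(e_i)$ of $W$ and put
\[
\frakh:=[W,W]\subset\frakk\;,\qquad H:=\sum_ih(e_i,e_i)\;,\qquad Q\,Y:=\sum_i[[Y,e_i],e_i]\quad(Y\in\fraki(N))\;.
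\]
By Proposition~\ref{p:basic}~(a), $\frakh$ preserves $W$ and $U$. It acts on $W$ by skew-symmetric maps and so annihilates the tensor $\sum_ie_i\otimes e_i$. Consequently $Q$ commutes with $\ad(\frakh)$. Further, $Q$ preserves $\frakk$ and $\frakp$, and
\begin{equation}\label{eq:Q}
\g{Qv}{v}=-\sum_i\g{[v,e_i]}{[v,e_i]}\qquad(v\in\frakp)\;.
\end{equation}
Since the form is definite on $\frakk$, the operator $Q|_\frakp$ is semidefinite, and $Qv=0$ holds for $v\in\frakp$ only if $[v,W]=0$.

By Proposition~\ref{p:basic}~(a), $x\mapsto-\sum_iR^N(x,e_i)e_i$ defines a parallel self-adjoint endomorphism field of $TM$. The normal field $H$ is parallel, so $S_H$ is another such field. As $M$ is irreducible, there are constants $\lambda,\mu$, independent of $p$, with
\begin{equation}\label{eq:scalars}
Q|_W=\lambda\,\Id\qquad\text{and}\qquad S_H=\mu\,\Id\;.
\end{equation}

\subsection{The mean curvature vector}
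\begin{lemma}\label{le:H}
We have $[H,W]\subset[\frakh,\frakk]$. If $\lambda=0$, then moreover $[W,W]=[U,U]=0$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda\neq0$. Since $H$ is parallel, $R^\nabla(y,z)H=0$. So~\eqref{eq:GCR} and~\eqref{eq:scalars} give
\[
R^N(y,z)H=[\bh(y),\bh(z)]H=-\mu\,h(y,z)+\mu\,h(z,y)=0\;,
\]
that is, $[\frakh,H]=0$. For $x\in W$ it follows that
\[
\lambda\,[H,x]=\sum_i\big[H,[[x,e_i],e_i]\big]=\sum_i\big[[x,e_i],[H,e_i]\big]\in[\frakh,\frakk]\;.
\]

Now let $\lambda=0$. By~\eqref{eq:Q} we have $[W,W]=0$, and this holds at every point of $M$. Thus $R^N(y,z)=0$ for all tangent vectors $y,z$, so $(f^*TN,\nabla^N)$ is flat. We differentiate this identity twice, using~\eqref{eq:GW} and $\nabla$-parallel fields along curves. Terms in which $R^N$ has two tangent arguments drop out, and we obtain in turn
\begin{align*}
R^N(h(x,y),z)&=R^N(h(x,z),y)\;,\\
R^N(h(x,y),h(z,w))&=R^N(h(x,z),h(y,w))\;.
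\end{align*}
So $R^N(h(x,y),h(z,w))$ is symmetric in all four arguments. It also changes sign when the two pairs are exchanged, and therefore vanishes at every point of $M$. In particular $[U,U]=0$.

Consider the bundle map $\omega:TM\to\End(f^*TN)$ given by $\omega(x):=R^N(H,x)$. With respect to $\nabla^M$ and $\nabla^N$, its covariant derivative in the direction $y$ is
\[
x\mapsto-\mu\,R^N(y,x)+R^N(H,h(y,x))=0\;.
\]
A parallel map into a flat bundle annihilates all vectors $R^M(y,z)x$. These span $TM$ by (S4). Hence $\omega=0$, that is, $[H,W]=0$.
\end{proof}

\subsection{A decomposition of the second fundamental form}
\begin{proposition}\label{p:key}
For each $x\in W$ there are an element $X_x\in[\frakh,\frakk]$ preserving $V$ and an odd operator $C_x\in\so(V)$ such that
\begin{equation}\label{eq:key}
\bh(x)|_V=(X_x)_V+C_x\qquad\text{and}\qquad Q\,C_x\,y=-\lambda\,C_x\,y\quad\text{for all }y\in W\;.
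\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $X_x$ and $C_x$.} Put
\[
\frakn:=\{\,X\in\frakk\mid[X,W]\subset U,\ [X,U]\subset W\,\}\;;
\]
then $[\frakh,\frakn]\subset\frakn$. Let $\frakh$ act on $\so(V)$ by $A\cdot B:=[A_V,B]$. This action is skew-symmetric for the usual scalar product. The right side of~\eqref{eq:D} is odd, so $D_x(y,z)\in\frakn$. Hence the space $E:=\R\,\bh(x)|_V+\frakn_V$, which consists of odd operators, satisfies $\frakh\cdot E\subset\frakn_V\subset E$.

The orthogonal complement of $\frakh\cdot E$ in $E$ is the subspace $E_0$ annihilated by $\frakh$. From $E=\frakh\cdot E\oplus E_0$ we get
\[
\frakh\cdot E=\frakh\cdot(\frakh\cdot E)\subset[\frakh,\frakn]_V\;.
\]
So for every $x\in W$ we can write $\bh(x)|_V=(X_x)_V+C_x$, where $X_x\in[\frakh,\frakn]$, and $C_x$ is odd and commutes with $\frakh_V$.

\emph{Step 2: for all $x,y,z\in W$ we have}
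\begin{equation}\label{eq:symmetry}
[C_xy,z]=[C_xz,y]\qquad\text{and}\qquad D_x(y,z)\in[\frakh,\frakk]\;.
\end{equation}
Indeed, by the Jacobi identity,
\[
A:=[C_xy,z]+[y,C_xz]=D_x(y,z)-[X_x,[y,z]]\;.
\]
Equation~\eqref{eq:D} shows that $A_V=[C_x,[y,z]_V]=0$. Hence $\g{A}{[u,v]}=\g{[A,u]}{v}=0$ for all $u,v\in V$. But $A$ itself lies in $[V,V]\subset\frakk$, so $A=0$. This gives both parts of~\eqref{eq:symmetry}.

\emph{Step 3: the element $Z:=\sum_i[C_xe_i,e_i]$ of $\frakk$ vanishes.} Since $\frakh$ commutes with $C_x$ and annihilates $\sum_ie_i\otimes e_i$, we have $[\frakh,Z]=0$. Thus $Z$ is orthogonal to $[\frakh,\frakk]$. On the other hand, the symmetry of $h$ gives
\[
Z=\sum_i[h(x,e_i),e_i]-Q\,X_x=[H,x]-\sum_iD_{e_i}(e_i,x)-Q\,X_x\;.
\]
All three terms on the right lie in $[\frakh,\frakk]$: the first by Lemma~\ref{le:H}, the second by~\eqref{eq:symmetry}, and the third because $X_x\in[\frakh,\frakk]$ and $Q$ commutes with $\ad(\frakh)$. Hence $Z=0$.

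\emph{Step 4: the eigenvalue equation.} We use in turn~\eqref{eq:symmetry}, the Jacobi identity, and the fact that $C_x$ commutes with $\frakh_V$:
\begin{align*}
Q\,C_xy&=\sum_i[[C_xe_i,y],e_i]=[Z,y]-\sum_i[[y,e_i],C_xe_i]\\
&=[Z,y]-C_x\,Q\,y=-\lambda\,C_xy\;.\qedhere
\end{align*}
\end{proof}

\paragraph{Proof of Theorem~\ref{th:alternative}.}
Suppose that $\lambda=0$. By Lemma~\ref{le:H} we have $\frakh=[W,W]=0$ and $[U,U]=0$. In particular $X_x=0$, and~\eqref{eq:key} says that $Q\,h(x,y)=0$. By~\eqref{eq:Q} this implies $[U,W]=0$. Altogether, $[V,V]=0$.

Suppose that $\lambda\neq0$. The semidefinite operator $Q|_\frakp$ has the eigenvalue $\lambda$, so it does not have the eigenvalue $-\lambda$. Thus~\eqref{eq:key} gives $C_x|_W=0$. Being odd and skew-symmetric, $C_x$ then vanishes on $U$ as well. Hence $\bh(x)|_V=(X_x)_V$.
\qed

\subsection{Proof of Theorem~\ref{th:main}}
For ``(a) $\Rightarrow$ (c)'': If no flat contains $f(M)$, then $[V,V]\neq0$ by Lemma~\ref{le:jet}~(b). By Theorem~\ref{th:alternative}, the hypothesis of Proposition~\ref{p:sufficient} holds. That proposition yields (c) and also the last assertion of the theorem.

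For ``(c) $\Rightarrow$ (b)'': The group in Definition~\ref{de:hol} acts transitively on the connected manifold $f(M)$, hence so does its identity component.

For ``(b) $\Rightarrow$ (a)'': This is Proposition~\ref{p:necessary}.
\qed

\section*{Appendix}
\appendix
\section{Standard facts on symmetric spaces}
For the following facts see \cite[Ch.~IV, V and VIII]{He} and \cite[Ch.~IV, X and XI]{KN}. In (S1)--(S3), $N$ is of compact or non-compact type, and $\fraki(N)=\frakk\oplus\frakp$ with $\frakp=T_oN$.

\begin{description}
\item[(S1)] The algebra $\frakk$ acts faithfully on $\frakp$, and $R^N(u,v)w=-[[u,v],w]$. The metric of $\frakp$ extends to a symmetric bilinear form on $\fraki(N)$ which satisfies $\g{[A,B]}{C}=\g{A}{[B,C]}$ and is definite on $\frakk$. To obtain it, split $\fraki(N)$ into the ideals belonging to the irreducible local factors of $N$. On each ideal take the multiple of the Killing form which induces the given metric. The result is positive definite on $\frakk$ for compact type and negative definite on $\frakk$ for non-compact type.

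\item[(S2)] Let $X\in\frakk$, $x\in\frakp$ and $g_t:=\exp(t(X+x))$. The Killing field $K$ with flow $g_t$ satisfies $K(o)=x$ and $\nabla^N_vK=[X,v]$ for $v\in\frakp$. Equivalently,
\[
\frac{d}{dt}g_t(o)=T_og_t\,x\qquad\text{and}\qquad\frac{\nabla^N}{dt}T_og_t\,v=T_og_t\,[X,v]\;.
\]

\item[(S3)] Let $\fraka\subset\frakp$ be a subspace with $[\fraka,\fraka]=0$. Then $\exp^N:\fraka\to N$ is a totally geodesic isometric immersion. Its image is a flat, namely the orbit of $o$ under the group $\exp(\fraka)$. Every flat through $o$ is an open part of one of these.

\item[(S4)] Let $M$ be a simply connected irreducible symmetric space with $\dim(M)\geq2$, and let $p\in M$. The holonomy group acts irreducibly on $T_pM$ and $R^M\neq0$. Hence every parallel self-adjoint endomorphism field of $TM$ is a constant multiple of the identity, and the vectors $R^M(y,z)x$ span $T_pM$. The transvections along the geodesics through $p$ generate the identity component $\Iso(M)^0$. The Levi Civita connection is the canonical connection of $\Iso(M)^0\to M$. In particular, the parallel displacement along any curve starting at $p$ equals $T_p\tau$ for some $\tau\in\Iso(M)^0$.
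\end{description}

\end{document}
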